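# Stability of boundaries for random walks with random transition probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk on a group driven by a stationary sequence of step distributions is called stable if its tail boundary is determined by the environment and the Poisson boundary. Kaimanovich, Kifer and Rubshtein proved stability for groups of isometries of non-positively curved spaces under a first moment condition, and asked whether it always holds. We prove stability on every countable group whenever the mutual information between an increment and the environment is finite. This condition is sharp: on the lamplighter group we construct walks which barely violate it and have positive asymptotic entropy but trivial Poisson boundary. Finally, we show that all such walks on a group are stable if and only if the group is FC-hypercentral, in which case their tail boundaries are trivial.

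## Introduction

The behaviour of a Markov chain at infinity is described by two measure spaces. The *tail boundary* records what can be learnt from the remote part of a sample path when the time is known, and the *Poisson boundary* records what can be learnt when it is not. For an ordinary random walk on a group issued from a single point these spaces coincide [De76], [Ka92]. The entropy criterion for the absence of bounded harmonic functions [KV83] rests on this fact.

In a *random walk with random transition probabilities* (RWRTP) the step distribution changes with time. One takes an ergodic invertible transformation $T$ of a probability space $(\Omega,\lambda)$ and a family of probability measures $\mu^\omega$ on a countable group $G$. In the environment $\omega$ the successive increments have the laws $\mu^\omega,\mu^{T\omega},\dots$. The bounded *random harmonic functions*, that is, the bounded solutions of
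$$
f(\omega,g)=\sum_h\mu^\omega(h)f(T\omega,gh),
$$
are represented on the Poisson boundary $\Gamma$ of a time homogeneous chain on $\Omega\times G$. The entropy, however, sees the tail boundary $E$ of this chain.

Kaimanovich, Kifer and Rubshtein [KKR04] call an RWRTP *stable* if the projections of $E$ onto $\Omega$ and $\Gamma$ separate points. Assuming a finite first moment, they proved boundary triviality for finitely generated nilpotent groups (their Theorems 4.4 and 4.5). Under the same assumption they proved stability for walks with positive rate of escape on groups of isometries of non-positively curved spaces, subject to a growth condition (their Theorem 4.10). They left three questions open. Which general conditions imply stability (Problem 3.5)? Does a trivial Poisson boundary force zero asymptotic entropy (Remark 3.10)? Is every RWRTP stable (Introduction)? We answer all three.

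First, an RWRTP on an arbitrary countable group is stable as soon as the *mutual information* between one increment and the environment is finite (Theorem 2.2). This covers all walks with a finite first moment on finitely generated groups, and all walks covered by the stability theorem of [KKR04], with no assumption on curvature or rate of escape. It also covers ordinary random walks, for which this information is zero.

Second, this condition is sharp. On the lamplighter group there is an RWRTP with three-point step distributions, positive asymptotic entropy and trivial Poisson boundary (Theorem 3.1). Any prescribed sublinear moment, both of the step length and of the information, can be kept finite.

Third, we determine the groups on which no condition is needed. On an FC-hypercentral group, in particular on a nilpotent one, every RWRTP has trivial tail boundaries (Theorem 4.1). Every other countable group carries unstable RWRTP, over any non-atomic base and with the bounded harmonic functions of any prescribed non-degenerate random walk (Theorem 4.2).

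For ordinary walks the class of FC-hypercentral groups appears in the Choquet–Deny theorem of Jaworski [Ja04] and its converse due to Frisch, Hartman, Tamuz and Vahidi Ferdowsi [FHTV19]. Theorem 4.1 extends Jaworski's theorem to stationary environments; for abelian groups see [LRW94]. The proof of Theorem 4.2 uses the switching elements of [FHTV19], the decoding of products due to Erschler and Kaimanovich [EK23], and the idea of Chawla and Frisch [CF25] of stopping a given walk on a switching set. Erasing the boundary of a lamplighter walk with drift by long random configurations goes back to Kaimanovich [Ka83]; related phenomena on products of groups are described in [Ka24] and [Al24]. The new point in our examples is that the erasing is done by the environment, so that it can be undone by an observer who knows the time. Stability is an instance of exchanging an intersection and a supremum of $\sigma$-algebras, a problem studied in filtering theory in [vH12].

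The facts on mutual information which we need are collected in the Appendix.

## 1. Measure theoretical boundaries

In this Section we recall the setup of [KKR04] and prove an estimate for harmonic functions used in both of our constructions.

### 1.1. Definitions and notations

Let $G$ be a countable group with identity $e$. We write convolution as a product, identify $g$ with $\delta_g$, and denote the total variation ($\ell^1$) norm by $\|\cdot\|$. A *base* is a Lebesgue probability space $(\Omega,\lambda)$ with an invertible ergodic measure preserving transformation $T$. A base is either finite or non-atomic.

**Definition 1.1.** An *RWRTP* over this base is a measurable family $\mu=(\mu^\omega)$ of probability measures on $G$. We put
$$
\mu^\omega_{(n)}=\mu^\omega\mu^{T\omega}\cdots\mu^{T^{n-1}\omega},\qquad \bar\mu=\int\mu^\omega\,d\lambda(\omega).
$$
The RWRTP is *irreducible* if for a.e. $\omega$ the group $G$ is generated by the elements $g$ such that $g\mu^\omega_{(n)}$ and $\mu^\omega_{(n)}$ are non-singular for some $n$.

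Under the measure $\mathbf P$ the environment $\omega$ has the law $\lambda$, and given $\omega$ the increments $h_0,h_1,\dots$ are independent with the laws $\mu^{T^i\omega}$. Put $x_0=e$ and $x_n=h_0\cdots h_{n-1}$. The transformation $\bar T(\omega,(h_i))=(T\omega,(h_{i+1}))$ preserves $\mathbf P$. The Markov chain $(T^n\omega,x_n)$ on $\Omega\times G$ is called the *global chain*.

### 1.2. The tail and the Poisson boundaries

The facts in this subsection can be found in [KKR04, Sections 1–3] and [Ka92].

Let $E$ be the tail boundary of the global chain with all starting points allowed, and let $m$ be a probability measure in its measure class. The group $G$ and the invertible time shift $S$ act on $(E,m)$ by commuting non-singular transformations. There is a $G$-invariant projection $p_\Omega:E\to\Omega$ with $p_\Omega S=Tp_\Omega$. The Poisson boundary $\Gamma$ is the space of ergodic components of $S$ in $E$, and the projection $p_\Gamma:E\to\Gamma$ is $G$-equivariant.

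Denote by $\xi\in E$ the tail of the path $(T^n\omega,x_n)$, and put $\gamma=p_\Gamma\xi$. Then $p_\Omega\xi=\omega$, and
$$
\xi_n:=\xi\circ\bar T^n=x_n^{-1}S^n\xi .\tag{1.1}
$$
Let $\varepsilon\ll m$ be the law of $\xi$. Let $\varepsilon_\omega$ and $\nu_\omega$ be the conditional laws of $\xi$ and $\gamma$ given $\omega$. The space $(E,\varepsilon_\omega)$ is the tail boundary of the walk issued from $e$ in the environment $\omega$. Given $\omega,h_0,\dots,h_{n-1}$, the law of $\xi_n$ is $\varepsilon_{T^n\omega}$. In particular,
$$
d\varepsilon(y)=\sum_g\mu^{p_\Omega y}(g)\,d(gS^{-1}\varepsilon)(y).\tag{1.2}
$$
For any $\theta\in\ell^1(G)$ and a.e. $\omega$,
$$
\|\theta\mu^\omega_{(n)}\|\searrow\|\theta\varepsilon_\omega\|.\tag{1.3}
$$
The Poisson formula $f(\omega,g)=\langle\hat f,g\nu_\omega\rangle$ identifies $L^\infty(\Gamma)$ with the space of bounded random harmonic functions.

**Definition 1.2.** An RWRTP is *stable* if $\xi$ is $\mathbf P$-a.s. a measurable function of $(\omega,\gamma)$. It has *trivial tail boundaries* if $\xi$ is $\mathbf P$-a.s. a measurable function of $\omega$.

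Thus, as in [KKR04, Section 3.1], these properties refer to the walk issued from the identity.

We shall use the following entropy criterion [KKR04, Theorems 3.7 and 3.9]. If $\int H(\mu^\omega)\,d\lambda<\infty$, then the *asymptotic entropy* $\bar h=\lim H(\mu^\omega_{(n)})/n$ exists a.e. and is constant, and $\bar h=0$ if and only if the tail boundaries are trivial.

**Remark 1.3.** Even for a stable walk $\Gamma$ may exceed the geometric boundary. On the free group with generators $a,b$ take $\mu^\omega=\delta_{\omega_0}$, where $(\omega_i)_{i\in\mathbb Z}$ are independent and uniform in $\{a,b\}$. The infinite word $g\omega_{-1}^{-1}\omega_{-2}^{-1}\cdots$ is constant along the global chain and, for $g=e$, independent of $\lim x_n$. The geometric identification in [KKR04, Theorem 4.10] should therefore be understood as a description of the spaces $(E,\varepsilon_\omega)$. We do not use it.

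### 1.3. Averaging over the environment

For $\Phi\in L^1(\Omega,\ell^1(G))$ and a bounded function $f$ on $\Omega\times G$ put
$$
\bar\Phi=\int\Phi^\omega d\lambda,\qquad
\langle f,\Phi\rangle=\int\langle f(\omega,\cdot),\Phi^\omega\rangle\,d\lambda,\qquad
\operatorname{av}_L(\Phi)=\int\Big\|\frac1L\sum_{j=0}^{L-1}\Phi^{T^{-j}\omega}-\bar\Phi\Big\|\,d\lambda .
$$
By the mean ergodic theorem $\operatorname{av}_L(\Phi)\to0$ as $L\to\infty$.

**Lemma 1.4.** *Let $\Phi,\Psi\in L^1(\Omega,\ell^1(G))$, and let $(\zeta^\omega)$ be a measurable family of probability measures on $G$ such that*
$$
\int\big\|\Phi^\omega\mu^\omega_{(n)}-\Psi^\omega\zeta^{T^n\omega}\big\|\,d\lambda\le\delta\qquad(N\le n<N+L).
$$
*Then every random harmonic function with $|f|\le1$ satisfies*
$$
|\langle f,\Phi\rangle|\le\delta+\operatorname{av}_L(\Psi)+\int\|\bar\Psi\zeta^\omega\|\,d\lambda .
$$

*Proof.* By harmonicity $\langle f,\Phi\rangle=\int\langle f(T^n\omega,\cdot),\Phi^\omega\mu^\omega_{(n)}\rangle\,d\lambda$. Since $\lambda$ is invariant, this differs by at most $\delta$ from $\int\langle f(\omega,\cdot),\Psi^{T^{-n}\omega}\zeta^\omega\rangle\,d\lambda$. Average over $N\le n<N+L$. $\square$

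## 2. Stability and mutual information

In this Section we prove the general sufficient condition for stability.

### 2.1. The information of an RWRTP

**Definition 2.1.** The *information* of an RWRTP is
$$
\bar I=I(h_0;\omega)=\int\mathcal I(\omega)\,d\lambda(\omega),\qquad\text{where}\quad
\mathcal I(\omega)=\sum_g\mu^\omega(g)\log\frac{\mu^\omega(g)}{\bar\mu(g)} .
$$

**Theorem 2.2.** *Every RWRTP with $\bar I<\infty$ on a countable group is stable.*

**Corollary.** *An RWRTP is stable in each of the following cases:*

1. *$H(\bar\mu)<\infty$;*
2. *$G$ acts by isometries on a metric space, the number of elements with $|g|:=d(o,go)\le t$ grows at most exponentially in $t$, and $\sum\bar\mu(g)|g|<\infty$;*
3. *the map $\omega\mapsto\mu^\omega$ takes finitely many values.*

*Moreover, if $\bar I<\infty$ and the Poisson boundary is trivial, then so are the tail boundaries.*

Indeed, $\bar I\le H(\bar\mu)$. In case 2 we have $H(\bar\mu)\le c\sum\bar\mu(g)|g|+\log\sum\exp(-c|g|)$, which is finite for large $c$. In case 3, $\bar I$ is at most the logarithm of the number of values. Notice that in case 3 the measures $\mu^\omega$ may have infinite entropy.

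### 2.2. Random time shifts

Let $K=K_L$ be uniformly distributed on $\{0,\dots,L-1\}$ and independent of the environment and the increments. The point $S^K\xi$ approximates $\gamma$ in the following sense.

**Lemma 2.3.** *If $u$ is a finite-valued function of the increments, then $H(u\,|\,S^K\xi)\to H(u\,|\,\gamma)$ as $L\to\infty$.*

*Proof.* Fix a value $i$ of $u$. The signed measure
$$
\theta(A)=\mathbf E\big[(\mathbf 1_{u=i}-\mathbf P(u=i\,|\,\gamma))\,\mathbf 1_A(\xi)\big]
$$
is absolutely continuous with respect to $m$ and vanishes on $S$-invariant sets. By the Hahn–Banach theorem it is a norm limit of measures $\theta'-S\theta'$ with $\theta'\ll m$. Hence $\|L^{-1}\sum_{j<L}S^j\theta\|\to0$. Since $\gamma=p_\Gamma(S^K\xi)$, this norm equals $\mathbf E\,|\mathbf P(u=i\,|\,S^K\xi)-\mathbf P(u=i\,|\,\gamma)|$. It remains to use the uniform continuity of entropy on a finite dimensional simplex. $\square$

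*Proof of Theorem 2.2.* Fix $n$ and put $h=(h_0,\dots,h_{n-1})$. Comparing the conditional law of $h$ with $\bar\mu^{\otimes n}$ gives $I(h;\omega)\le n\bar I<\infty$.

Let $G$ act on the second factor of $\Omega\times\Gamma$, and let $S$ act as $T$ on the first. Then $p=(p_\Omega,p_\Gamma)$ is equivariant. Put $b=p(\xi)=(\omega,\gamma)$ and
$$
X=S^K\xi,\qquad X'=S^K\xi_n,\qquad Y=p(X),\qquad Y'=p(X').
$$

The pairs $(K,X)$ and $(K,X')$ have the same law, so $H(K|X)=H(K|X')$. By (1.1), $X'=x_n^{-1}S^nX$. Thus $(h,X)$ and $(h,X')$ determine each other, and $H(K|h,X)=H(K|h,X')$. The same argument applies to $Y$ and $Y'$. Subtracting, we get
$$
I(h;K\,|\,X)=I(h;K\,|\,X'),\qquad I(h;K\,|\,Y)=I(h;K\,|\,Y').\tag{2.1}
$$

Each of the pairs $(K,X')$ and $(K,Y')$ determines $\omega$ and is conditionally independent of $h$ given $\omega$. By the chain rule,
$$
I(h;X')+I(h;K\,|\,X')=I(h;\omega)=I(h;Y')+I(h;K\,|\,Y').
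$$
All the terms are finite, and $I(h;Y')\le I(h;X')$ because $Y'$ is a function of $X'$. Together with (2.1) this gives
$$
I(h;K\,|\,X)\le I(h;K\,|\,Y)\le I(h;\omega).\tag{2.2}
$$

Further, $\gamma$ is a function of $Y$, and the pairs $(K,Y)$ and $(K,b)$ determine each other. Therefore
$$
I(h;K\,|\,Y)\le I(h;Y\,|\,\gamma)+I(h;K\,|\,Y)=I(h;K,b\,|\,\gamma)=I(h;b\,|\,\gamma).\tag{2.3}
$$

On the other hand, let $u$ be a finite-valued function of $h$. By Lemma 2.3, as $L\to\infty$,
$$
I(h;K\,|\,X)\ge I(u;K\,|\,X)=H(u\,|\,X)-H(u\,|\,\xi)\longrightarrow H(u\,|\,\gamma)-H(u\,|\,\xi)=I(u;\xi\,|\,\gamma).
$$
Taking the supremum over $u$ and using (2.2) and (2.3), we obtain
$$
I(h;\xi\,|\,\gamma)\le\min\{I(h;b\,|\,\gamma),\,I(h;\omega)\}<\infty .
$$
But $I(h;\xi\,|\,\gamma)=I(h;b\,|\,\gamma)+I(h;\xi\,|\,b)$. Hence $I(h;\xi\,|\,b)=0$.

Since $n$ is arbitrary, $\xi$ is conditionally independent of the whole sequence of increments given $b=(\omega,\gamma)$. As $\xi$ is a function of $\omega$ and this sequence, it is a function of $b$. $\square$

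## 3. Positive entropy with trivial Poisson boundary

In this Section we show that the hypotheses of Theorem 2.2 and of case 2 of its Corollary cannot be relaxed to any weaker moment.

### 3.1. The example

The lamplighter group $G=\mathbb Z_2\wr\mathbb Z$ consists of the pairs $(\phi,z)$, where $\phi:\mathbb Z\to\mathbb Z_2$ is a finitely supported *configuration* and $z\in\mathbb Z$ is the *position*. The product is $(\phi,z)(\phi',z')=(\phi+\phi'(\cdot-z),z+z')$. Let $|g|$ be the word length in the generators $t=(0,1)$ and $a=(\mathbf 1_{\{0\}},0)$. Put
$$
\sigma=\tfrac12\delta_e+\tfrac14\delta_t+\tfrac14\delta_{at}.
$$

**Theorem 3.1.** *Let $\chi\ge0$ be a non-decreasing function with $\chi(s)=o(s)$ as $s\to\infty$. There is an irreducible RWRTP on $\mathbb Z_2\wr\mathbb Z$ over a Bernoulli shift such that:*

1. *every $\mu^\omega$ is a right translate of $\sigma$;*
2. *$\sum\bar\mu(g)\chi(|g|)<\infty$ and $\int\chi(\mathcal I(\omega))\,d\lambda<\infty$;*
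3. *$\bar h\ge\frac12\log2$, so that the tail boundaries are non-trivial;*
4. *all bounded random harmonic functions are constant.*

*In particular, this RWRTP is unstable.*

Let $\omega=(u_i,\psi_i)_{i\in\mathbb Z}$, where all the coordinates are independent, $u_i$ is uniform in $(0,1)$, and $\psi_i$ is uniform in $\mathbb Z_2^{\{-1,-2,\dots\}}$. We shall choose reciprocals of integers $p_k$ with $p_1\le\frac12$ and $p_{k+1}\le p_k/2$. Put $\ell_k=k/p_k$. Let $\ell(u)=\ell_k$ for $p_{k+1}<u\le p_k$, and $\ell(u)=0$ for $u>p_1$.

The *key* $\kappa(\omega)\in G$ has position $0$, and its configuration is the restriction of $\psi_0$ to $[-\ell(u_0),-1]$. Put
$$
\mu^\omega=\sigma\kappa(\omega).
$$
Replacing $\ell$ with $\min(\ell,\ell_k)$ gives an RWRTP $\mu_k$. It depends only on $p_1,\dots,p_k$, and $\lambda\{\mu\ne\mu_k\}\le p_{k+1}$.

For each of these walks the position $z_n$ of $x_n$ is a sum of $n$ fair bits independent of $\omega$. Given $\omega$ and $(z_i)$, the configuration of $x_n$ is uniform on $[0,z_n)$ and vanishes on $[z_n,\infty)$. Its restriction $\phi_n^-$ to the negative half-line is determined by $\omega$ and $(z_i)$. Informally, the keys are visible only to the left of the origin, and the position reveals the time too imprecisely to tell which keys were used there.

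### 3.2. The approximating walks

For the walk $\mu_k$ the configuration $\phi_n^-$ no longer changes once $z_n\ge\ell_k$. Let $\alpha_k^\omega$ be the law of its limit given $\omega$, regarded as a measure on the elements of $G$ with position $0$.

**Lemma 3.2.** *As $n\to\infty$, we have $\|\sigma^{n+1}-\sigma^n\|\to0$ and $\sup_\omega\|\mu^\omega_{k,(n)}-\alpha_k^\omega\sigma^n\|\to0$.*

*Proof.* All the measures involved are obtained from the law of a pair (negative configuration, position $z$) by filling $[0,z)$ with uniform lamps. The first claim therefore follows from the asymptotic shift invariance of binomial distributions.

For the second, fix $s$. On the event $z_s\ge\ell_k$ we have $\phi_n^-=\phi_s^-$ for all $n\ge s$. The conditional law of $z_n$ given $z_1,\dots,z_s$ is asymptotic in total variation to its unconditional law. Let $n\to\infty$ and then $s\to\infty$. $\square$

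**Lemma 3.3.** *Let $g\in G$, and let $U\subset\Omega$ be a set of positive measure depending on finitely many coordinates. Put*
$$
\Phi^\omega=\lambda(U)^{-1}\mathbf 1_U(\omega)\delta_g-\delta_e,\qquad\Psi_k^\omega=\Phi^\omega\alpha_k^\omega .
$$
*Then $c_k:=\lim_n\|\bar\Psi_k\sigma^n\|$ tends to $0$ as $k\to\infty$.*

*Proof.* Suppose that $U$ depends only on coordinates $i<s$, where $s\ge0$. Let $\tau$ be the first $i\ge s$ with $u_i\le p_k$, and put $Z=z_{\tau+1}$. The law of $Z$ is the same under $\mathbf P$ and $\mathbf P(\cdot\,|\,U)$, and $\mathbf EZ=(s+1/p_k)/2=o(\ell_k)$. Under both measures, with probability tending to $1$, we thus have $Z\le\ell_k/2$ and $u_i>p_k$ for $0\le i<s$.

On this event all the keys are placed inside $[Z-\ell_k,\infty)$. Indeed, those before time $\tau$ have length at most $\ell_{k-1}\le\ell_k/2$, and those after it are applied at positions at least $Z$. The key at time $\tau$ is uniform on $[Z-\ell_k,Z)$, conditionally on all the other variables. Consequently, both $\lambda(U)^{-1}\int_U\alpha_k^\omega d\lambda$ and $\int\alpha_k^\omega d\lambda$ are within $o(1)$ of the law of a uniform configuration on $[Z-\ell_k,0)$.

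Write $g=(\phi,y)$, and let $z_n'$ be a copy of $z_n$ independent of $Z$. Up to $o(1)$, the first term of $\bar\Psi_k\sigma^n$ is the law of the element with position $y+z_n'$ whose configuration is $\phi$ plus a uniform one on $[y+Z-\ell_k,\,y+z_n')$. The second term is the same law with $\phi=0$ and $y=0$.

Let $n\to\infty$ and then $k\to\infty$. With probability tending to $1$ the interval contains the support of $\phi$, so that $\phi$ may be omitted. The laws of $(y+Z,y+z_n')$ and $(Z,z_n')$ become close in total variation, since $Z$ is binomial given $\tau$, and $\tau\to\infty$ in probability. $\square$

*Proof of Theorem 3.1.* Take a countable generating algebra of sets depending on finitely many coordinates. List the pairs $(U,g)$, with $U$ in this algebra and $\lambda(U)>0$, so that each pair occurs infinitely often.

Put $p_1=\frac12$. Suppose that $p_1,\dots,p_k$ have been chosen, and define $\Phi,\Psi_k,c_k$ from the $k$-th pair. Choose $L$ with $\operatorname{av}_L(\Psi_k)\le1/k$. By Lemma 3.2 there is $N$ such that $\|\bar\Psi_k\sigma^N\|\le c_k+1/k$ and
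$$
\|\mu^\omega_{k,(n)}-\alpha_k^\omega\sigma^N\|\le1/k\qquad(N\le n<N+L,\ \omega\in\Omega).
$$
Now take $p_{k+1}$ so small that $p_{k+1}(N+L)\le1/k$ and $p_{k+1}\chi(5\ell_{k+1})\le2^{-k}$.

For $n<N+L$ the measures $\mu^\omega_{(n)}$ and $\mu^\omega_{k,(n)}$ agree outside a set of measure at most $1/k$. Lemma 1.4 with $\zeta^\omega=\sigma^N$ gives $|\langle f,\Phi\rangle|\le c_k+C(U)/k$ for every random harmonic function with $|f|\le1$. Let $k\to\infty$ through the occurrences of a fixed pair. By Lemma 3.3,
$$
\lambda(U)^{-1}\int_Uf(\omega,g)\,d\lambda=\int f(\omega,e)\,d\lambda
$$
for all $U$ and $g$, so that $f$ is constant. This proves claim 4.

Conditioning on the positions gives $H(\mu^\omega_{(n)})\ge\mathbf Ez_n\cdot\log2=\frac n2\log2$, which proves claim 3.

If $\ell(u_0)=\ell_k$, then the elements of the support of $\mu^\omega$ have length at most $3\ell_k+2\le5\ell_k$, and
$$
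\mathcal I(\omega)\le-\log\lambda\{\omega':\kappa(\omega')=\kappa(\omega)\}\le\ell_k\log2+\log(2/p_k)\le2\ell_k .
$$
If $\ell(u_0)=0$, both quantities are at most $2$. Claim 2 follows. Finally, neither $t\mu^\omega$ nor $at\mu^\omega$ is singular to $\mu^\omega$, so the walk is irreducible. $\square$

## 4. Groups on which every walk is stable

In this Section we impose no moment or entropy conditions.

### 4.1. The dichotomy

The *FC-centre* of a group consists of the elements with finite conjugacy classes. A non-trivial group with trivial FC-centre is called *ICC*. A group is *FC-hypercentral* if repeated passage to the quotient by the FC-centre, continued transfinitely, ends at the trivial group. Otherwise the process ends at an ICC quotient. Nilpotent groups are FC-hypercentral, and a finitely generated group is FC-hypercentral if and only if it is virtually nilpotent (see [FHTV19]).

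**Theorem 4.1.** *Every RWRTP on a countable FC-hypercentral group has trivial tail boundaries.*

**Corollary.** *If such an RWRTP is irreducible, then $\|g\mu^\omega_{(n)}-\mu^\omega_{(n)}\|\to0$ for all $g\in G$ and a.e. $\omega$, and all bounded random harmonic functions are constant.*

Indeed, $\varepsilon_\omega$ is a point mass. By (1.3) and irreducibility its stabilizer contains a generating set. This gives the convergence. It also shows that a bounded random harmonic function depends on $\omega$ only, and hence is $T$-invariant.

A probability measure on $G$ is *non-degenerate* if its support generates $G$ as a semigroup.

**Theorem 4.2.** *Let $G$ be a countable group with an ICC quotient, and let $\rho$ be a non-degenerate probability measure on $G$. Over every non-atomic base there is an unstable RWRTP with fully supported measures $\mu^\omega$ whose bounded random harmonic functions are precisely the functions $f(\omega,g)=\varphi(g)$ with $\varphi$ bounded and $\rho$-harmonic.*

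Every amenable group carries a non-degenerate measure without non-constant bounded harmonic functions [KV83], [Ro81]. So every amenable group with an ICC quotient admits an RWRTP with trivial Poisson boundary and non-trivial tail boundaries.

Over a finite base every RWRTP is stable by Theorem 2.2. For the other bases Theorems 4.1 and 4.2 give

**Theorem 4.3.** *For a countable group $G$ and a non-atomic base the following are equivalent:*

1. *$G$ is FC-hypercentral;*
2. *every RWRTP on $G$ over this base has trivial tail boundaries;*
3. *every RWRTP on $G$ over this base is stable.*

### 4.2. Boundary triviality

*Proof of Theorem 4.1.* Put $E^0=\{d\varepsilon/dm>0\}$. We freely discard null subsets of $E$ invariant under $G$ and $S$. By (1.2),
$$
y\in gS^{-1}E^0\ \text{ and }\ \mu^{p_\Omega y}(g)>0\quad\Longrightarrow\quad y\in E^0.\tag{4.1}
$$
Call $g\in G$ *inert* if $gy=y$ for a.e. $y\in E^0\cap g^{-1}E^0$. We claim that if a normal subgroup $Z$ consists of inert elements and $gZ$ has a finite conjugacy class in $G/Z$, then $g$ is inert.

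Let $C$ be the preimage of this conjugacy class together with $e$. For $y\in E^0$ put $R(y)=Cy\cap E^0$. Every $Z$-orbit meets $E^0$ at most once, so the sets $R(y)$ are finite. Since $C$ is invariant under conjugation, (1.1) and (4.1) give $h_0S^{-1}R(\xi_1)\subset R(\xi)$ a.s. The cardinalities of these two sets have the same law, so the sets are a.s. equal. By iteration,
$$
R(\xi)=x_nS^{-n}R(\xi_n).\tag{4.2}
$$

For a measurable set $A\subset E$ let $F_A(y)$ be the proportion of the points of $R(y)$ which lie in $A$. Put $\varepsilon'(A)=\int F_A\,d\varepsilon$. The probability measure $\varepsilon'$ is absolutely continuous with respect to $m$, is carried by $E^0$, and projects onto $\lambda$. Hence $\varepsilon'=\psi\varepsilon$ for some density $\psi$, and the conditional measures of $\varepsilon'$ over $\Omega$ are $\varepsilon'_\omega=\psi\varepsilon_\omega$.

Let $\mathcal F_n$ be generated by $\omega,h_0,\dots,h_{n-1}$, and put $A_n=S^nx_n^{-1}A$. By (4.2), for any $s\ge1$,
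$$
\mathbf E(F_A(\xi)\,|\,\mathcal F_n)=\varepsilon'_{T^n\omega}(A_n)
\le s\,\mathbf P(\xi\in A\,|\,\mathcal F_n)+\varepsilon'_{T^n\omega}\{\psi>s\}.
$$
The last term has mean $\varepsilon'\{\psi>s\}$ for every $n$. By martingale convergence,
$$
\mathbf E\big[F_A(\xi);\,\xi\notin A\big]=\mathbf E\big(F_A(\xi)-s\mathbf 1_A(\xi)\big)^+\le\varepsilon'\{\psi>s\}.
$$
Letting $s\to\infty$, we see that a.s. $R(\xi)\cap A=\emptyset$ whenever $\xi\notin A$. Applying this to a countable algebra separating points gives $R(\xi)=\{\xi\}$ a.s. The claim follows.

By transfinite induction all elements of $G$ are inert. So for any measurable $A\subset E^0$ the event $\{\xi\in A\}$ a.s. coincides with $\{\xi\in GA\}=\{\xi_n\in S^nGA\}$. It therefore depends only on $\omega,h_n,h_{n+1},\dots$, for every $n$. By Kolmogorov's zero–one law its conditional probability given $\omega$ is $0$ or $1$. Thus a.e. $\varepsilon_\omega$ is a point mass. $\square$

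### 4.3. Stopped walks and separated sets

We now prepare the proof of Theorem 4.2. Let $g\mapsto\dot g$ be the projection onto an ICC quotient $Q$. Replacing $\rho$ with $\sum_{n\ge0}2^{-n-1}\rho^n$ does not change the bounded harmonic functions, so we assume that $\rho$ is fully supported.

Call a probability measure $\alpha$ *admissible* if every bounded $\rho$-harmonic function is $\alpha$-harmonic. Products and mixtures of admissible measures are admissible. So is the law of the $\rho$-walk at an a.s. finite, possibly randomized, stopping time. Put $\rho_s=s^{-1}\sum_{i<s}\rho^i$. As in Lemma 2.3, $\|\theta\rho_s\|\to0$ for every $\theta\in\ell^1(G)$ which annihilates the bounded $\rho$-harmonic functions.

Let $\|\theta\|_Q$ be the norm of the image of $\theta$ in $\ell^1(Q)$. Measures on $G$ are evaluated on subsets of $Q$ by taking preimages. Given $A\subset G$, call $W\subset Q$ *$A$-separated* if $\dot aW\cap\dot a'W=\emptyset$ whenever $a,a'\in A$ and $\dot a\ne\dot a'$. For such $W$, any probability measure $\kappa$, and any $\theta$ with $\|\theta\|\le2$,
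$$
\|\theta\kappa\|_Q\ge\|\theta\|_Q-2|\theta|(G\setminus A)-4(1-\kappa(W)).\tag{4.3}
$$
This follows from the triangle inequality and the identity $\|(\theta|_A)(\kappa|_W)\|_Q=\|\theta|_A\|_Q\,\kappa(W)$.

The next lemma is a version of a lemma of Chawla and Frisch [CF25, Section 3].

**Lemma 4.4.** *For every finite $B\subset Q$ there is a set $D\subset Q$, a.s. hit by the image of the $\rho$-walk, such that $BDB\cap B=\emptyset$, and an equality $uxv=u'x'v'$ with $u,u',v,v'\in B$ and $x,x'\in D$ implies $u=u'$.*

*Proof.* Let $D_0$ consist of the points $x\notin B^{-1}BB^{-1}$ such that $uxv\ne u'xv'$ for all $u,u',v,v'\in B$ with $u\ne u'$. Its complement is a finite union of points and right cosets of centralizers of non-trivial elements. These centralizers have infinite index.

On an infinite coset space the walk is irreducible and preserves the counting measure. It is therefore not positive recurrent, and its transition probabilities tend to $0$. Thus, for every finite set $F$, the walk lies in $D_0\setminus F$ at time $n$ with probability tending to $1$. Hence it a.s. visits infinitely many points of $D_0$.

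Join distinct points $x,x'\in Q$ if $x'\in B^{-1}BxBB^{-1}$. This graph has bounded degree. Give its vertices independent uniform labels, and let $D$ be the set of points of $D_0$ whose labels are smaller than those of all their neighbours. No two points of $D$ are adjacent, which gives the algebraic properties. Any infinite subset of $D_0$ contains infinitely many points with disjoint neighbourhoods, so it a.s. meets $D$. By Fubini's theorem a.e. realization of $D$ is a.s. hit by the walk. $\square$

**Lemma 4.5.** *For any finite $A\subset G$, $n_0\ge1$ and $0<\delta<1$ there are an admissible measure $\eta\ge\delta\rho$ and an $A$-separated set $W$ such that $\eta^n(W)\ge1-3\delta$ for $0\le n\le n_0$.*

*Proof.* Take an integer $R\ge n_0^2/\delta$ and a finite set $F_0\subset Q$ containing $e$ and $\dot A$ with $\rho(F_0)\ge1-\delta/n_0$. For $r=1,\dots,R$ in turn, apply Lemma 4.4 to $B_r=(F_0\cup\dots\cup F_{r-1})^{n_0+1}$ to get a set $D_r$. Let $\eta_r$ be the law of the $\rho$-walk when its image first hits $D_r$, and choose a finite $F_r\subset D_r$ with $\eta_r(F_r)\ge1-\delta/n_0$. Put
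$$
\eta=\delta\rho+\frac{1-\delta}R\sum_{r=1}^R\eta_r .
$$

A *letter of type $r$* is an element of $F_r$ labelled by $r$. A word of length at most $n_0$ is *good* if it does not begin with a letter of type $0$ and no positive type occurs in it twice. The empty word is good. Let $W$ be the set of products of good words.

Sample $n\le n_0$ letters from $\eta$, labelling each by the summand it comes from. The word can fail to be good in three ways: its first type is $0$, some letter of type $r$ misses $F_r$, or a positive type is repeated. Each has probability at most $\delta$. So $\eta^n(W)\ge1-3\delta$.

Suppose that $\dot aw=\dot a'w'$ with $a,a'\in A$ and $w,w'$ good. If both words are empty, then $\dot a=\dot a'$. Otherwise let $r\ge1$ be the largest type which occurs. It occurs in both words, because $B_rD_rB_r\cap B_r=\emptyset$. Lemma 4.4 then gives $\dot aw_1=\dot a'w_1'$, where $w_1,w_1'$ are the prefixes preceding the letters of type $r$. These prefixes are good, and induction on $r$ gives $\dot a=\dot a'$. $\square$

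The following random measures take the place of the keys of Section 3.

**Lemma 4.6.** *For any finite $A\subset G$, $s\ge1$ and $\delta>0$ there are a random admissible measure $\kappa$ and a random $A$-separated set $W$ such that $\mathbf E\,\kappa(W)\ge1-\delta$ and $\mathbf E\kappa=\rho_s\rho'$ for some probability measure $\rho'$.*

*Proof.* Let $D\subset Q$ contain each point independently with a small probability $p>0$. Run the $\rho$-walk up to an independent time uniform in $\{0,\dots,s-1\}$. From that time on, stop it as soon as its image lies in $D$. Let $\kappa$ be the law of the stopped walk given $D$. The walk stops a.s., since its image visits infinitely many points. The law of $D$ is invariant under left translations, so $\mathbf E\kappa=\rho_s\rho'$, where $\rho'$ is the averaged hitting distribution from $e$.

Let $W$ consist of the points $x\in D$ such that $\dot a'^{-1}\dot ax\notin D$ for all $a,a'\in A$ with $\dot a\ne\dot a'$. This set is $A$-separated. Given the stopped path and the starting time of the search, each point other than the endpoint belongs to $D$ with probability at most $p$. Hence $\mathbf E\,\kappa(W)\ge1-p|A|^2$. $\square$

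The last lemma provides measures which conceal both the number of steps and any factor inserted between them.

**Lemma 4.7.** *Let $\eta\ge\delta\rho$ be a probability measure, $0<q<1$, and $\beta=q\sum_{n\ge0}(1-q)^n\eta^n$. Then $\|\beta^{j+1}-\beta^j\|\le j^{-1/2}$ for $j\ge1$, and for every probability measure $b$,*
$$
\|\beta b\beta-\beta^2\|\le d_q(b):=2q+\sum_gb(g)\min\Big\{2,\sqrt{q/(\delta\rho(g))}\Big\}.
$$

*Proof.* The measure $\beta^j$ is a mixture of the $\eta^n$ with negative binomial weights. The ratio of the weights for $j+1$ and $j$ is $q(n+j)/j$. Under the weights for $j$ this ratio has mean $1$ and variance $(1-q)/j$. This gives the first bound.

The measure $\beta g\beta$ is the law of the product of a word of random length $l$, where $l$ has the weights $lq^2(1-q)^{l-1}$, so that $\mathbf E(1/l)=q$. The letter in one uniformly chosen place is $g$, and the others are independent with the law $\eta$. Given $l$, the density of this word with respect to $\eta^{\otimes l}$ is the number of occurrences of $g$ divided by $l\eta(g)$. Its variance is at most $1/(l\eta(g))$. Hence $\|\beta g\beta-\beta\eta\beta\|\le\sqrt{q/\eta(g)}$. Finally, $\beta-\beta\eta=q(\delta_e-\beta\eta)$ has norm at most $2q$. $\square$

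### 4.4. Construction of unstable walks

Fix a non-atomic base and an element $g_0$ with $\dot g_0\ne e$. Put $\Delta(\alpha)=\|g_0\alpha-\alpha\|_Q$. This quantity does not increase when $\alpha$ is multiplied on the right by a probability measure.

Call an RWRTP *admissible* if all its measures are admissible and fully supported. Call $\Phi\in L^1(\Omega,\ell^1(G))$ a *test function* if $\|\Phi^\omega\|\le1$ for all $\omega$ and $\bar\Phi$ annihilates the bounded $\rho$-harmonic functions.

**Proposition 4.8.** *Let $\mu$ be an admissible RWRTP, $\Phi$ a test function, $0<\delta<1$, and $M\subset\Omega$ a set of positive measure. Put*
$$
\tau(\omega)=\min\{n\ge0:T^n\omega\in M\},\qquad\pi^\omega=\mu^\omega_{(\tau(\omega))}.
$$
*There is $N_0$ such that for every $N_1\ge N_0$ there exists an admissible RWRTP $\tilde\mu$, equal to $\mu$ outside $M$, with the following properties.*

*(a) If $\mu'$ is an RWRTP with $\lambda\{\mu'\ne\tilde\mu\}\le\delta/N_0$, then $|\langle f,\Phi\rangle|\le9\delta$ for every random harmonic function $f$ of $\mu'$ with $|f|\le1$.*

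*(b) $\int\Delta(\tilde\mu^\omega_{(N_1)})\,d\lambda\ge\int\Delta(\pi^\omega)\,d\lambda-26\delta$.*

*Proof. Step 1: the keys.* Since the measures $\pi^\omega$ are admissible, $\theta=\int\Phi^\omega\pi^\omega d\lambda$ annihilates the bounded $\rho$-harmonic functions. Choose $s$ with $\|\theta\rho_s\|\le\delta$, and a finite set $A$ with $\int|g_0\pi^\omega-\pi^\omega|(G\setminus A)\,d\lambda\le\delta$.

Write $\omega^*=T^{\tau(\omega)}\omega$. A.e. $\omega\in M$ has a finite number $w(\omega)$ of preimages $\omega'$ under this map. Let $\Theta^\omega$ be the sum of $\Phi^{\omega'}\pi^{\omega'}$ over these preimages. Then $\int_Mw\,d\lambda=1$ and $\int_M\Theta^\omega d\lambda=\theta$.

Partition $M$ into countably many sets on each of which $w$ is constant and $\Theta$ oscillates by at most $\delta$. On each of these non-atomic sets realize the random pair of Lemma 4.6 as a measurable function $\omega\mapsto(\kappa^\omega,W^\omega)$. Put
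$$
\alpha^\omega=\pi^\omega\kappa^{\omega^*},\qquad\Psi^\omega=\Phi^\omega\alpha^\omega .
$$
Then $\bar\Psi=\int_M\Theta^\omega\kappa^\omega d\lambda$ is within $\delta$ of $\theta\rho_s\rho'$, and $\int\kappa^{\omega^*}(W^{\omega^*})\,d\lambda\ge1-\delta$. Using (4.3), we get
$$
\|\bar\Psi\|\le2\delta,\qquad\int\Delta(\alpha^\omega)\,d\lambda\ge\int\Delta(\pi^\omega)\,d\lambda-6\delta .\tag{4.4}
$$

*Step 2: the times.* Let $t_0=\tau<t_1<\cdots$ be the times at which the orbit of $\omega$ visits $M$, and let $j_n(\omega)$ be the number of them in $[0,n)$. Choose $L$ with $\operatorname{av}_L(\Psi)\le\delta$. Then choose $N$ with $\lambda\{j_N<(L/\delta)^2\}\le\delta$, and put $N_0=N+L$.

*Step 3: the modified walk.* Let $N_1\ge N_0$. For $i\ge1$ put $b_i^\omega=\alpha^{T^{t_{i-1}+1}\omega}$. By dominated convergence there is $q$ so small that
$$
d(\omega)=\sum_{i=1}^{N_1}d_q(b_i^\omega)\qquad\text{satisfies}\qquad\int d(\omega)\,d\lambda\le\delta .
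$$
Choose $n_0$ so that a sum of $N_1$ independent variables with the weights $q(1-q)^n$ exceeds $n_0$ with probability at most $\delta$. Choose a finite set $A'$ with $\int|g_0\alpha^\omega-\alpha^\omega|(G\setminus A')\,d\lambda\le\delta$. Let $\eta$ and $W'$ be given by Lemma 4.5 for $A',n_0,\delta$, and define $\beta$ as in Lemma 4.7. Then $\beta$ is admissible and fully supported, and $\beta^{N_1}(W')\ge1-4\delta$.

Put $\tilde\mu^\omega=\kappa^\omega\beta$ on $M$, and $\tilde\mu^\omega=\mu^\omega$ elsewhere. Then
$$
\tilde\mu^\omega_{(t_{j-1}+1)}=\alpha^\omega\beta\,b_1^\omega\beta\cdots b_{j-1}^\omega\beta .
$$
Removing the factors $b_i^\omega$ one at a time by Lemma 4.7 gives
$$
\big\|\tilde\mu^\omega_{(t_{j-1}+1)}-\alpha^\omega\beta^j\big\|\le d(\omega)\qquad(1\le j\le N_1).\tag{4.5}
$$

*Step 4: property (b).* Since $t_{N_1-1}+1\ge N_1$, monotonicity of $\Delta$, (4.5) and (4.3) give
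$$
\int\Delta(\tilde\mu^\omega_{(N_1)})\,d\lambda\ge\int\Delta(\alpha^\omega\beta^{N_1})\,d\lambda-2\delta\ge\int\Delta(\alpha^\omega)\,d\lambda-20\delta .
$$
Now apply (4.4).

*Step 5: property (a).* Let $c^\omega=\mu^{T^{-i}\omega}\cdots\mu^{T^{-1}\omega}$, where $i\ge0$ is the least integer with $T^{-i-1}\omega\in M$. If $j=j_n(\omega)\ge1$, then $\tilde\mu^\omega_{(n)}=\tilde\mu^\omega_{(t_{j-1}+1)}c^{T^n\omega}$. Put
$$
\zeta^\omega=\beta^{\,j_N(T^{-N}\omega)}c^\omega .
$$

Let $N\le n<N+L$, and let $j'=j_N(T^{n-N}\omega)$ be the number of visits to $M$ in $[n-N,n)$. Then $0\le j-j'<L$. Outside a set of measure at most $\delta$ we have $j'\ge(L/\delta)^2$, so that $\|\beta^j-\beta^{j'}\|\le\delta$ by Lemma 4.7. Together with (4.5) this gives
$$
\int\big\|\tilde\mu^\omega_{(n)}-\alpha^\omega\zeta^{T^n\omega}\big\|\,d\lambda\le4\delta .
$$
Replacing $\tilde\mu$ with $\mu'$ changes the left-hand side by at most $2\delta$. Lemma 1.4 and (4.4) now give $|\langle f,\Phi\rangle|\le6\delta+\delta+2\delta$. $\square$

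*Proof of Theorem 4.2.* Consider the test functions $(\mathbf 1_U-\lambda(U))\delta_g$ and $\frac12(\delta_g-\delta_g\rho)$, where $g\in G$ and $U$ runs through a countable generating algebra. Arrange them in a sequence $\Phi_k$ in which each occurs infinitely often. Take $\delta_k>0$ with $28\sum\delta_k<2\rho(g_0)$.

Start with $\mu_0\equiv\rho$ and $M_1=\Omega$. Given $\mu_{k-1}$ and $M_k$, apply Proposition 4.8 with $\Phi_k$ and $\delta_k$. Denote the entrance time and the measures appearing there by $\tau_k$ and $\pi_k^\omega$. Having obtained $N_0$, choose $M_{k+1}\subset M_k$ with $0<\lambda(M_{k+1})\le\delta_k/N_0$. Then choose $N_1\ge N_0$ with $\lambda\{\tau_{k+1}>N_1\}\le\delta_k$, and put $\mu_k=\tilde\mu$. By (b) and the monotonicity of $\Delta$,
$$
\int\Delta(\pi_{k+1}^\omega)\,d\lambda\ge\int\Delta(\pi_k^\omega)\,d\lambda-28\delta_k,\qquad\Delta(\pi_1^\omega)=\Delta(\delta_e)=2.\tag{4.6}
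$$

The walks $\mu_k$ stabilize a.e. to an admissible RWRTP $\mu$ which agrees with $\mu_k$ outside $M_{k+1}$. By admissibility every bounded $\rho$-harmonic function is a random harmonic function of $\mu$. Conversely, by (a) every bounded random harmonic function of $\mu$ annihilates all the $\Phi_k$. It is therefore independent of $\omega$ and $\rho$-harmonic.

By the Poisson formula it follows that $\nu_\omega=\rho\nu_\omega\ge\rho(g_0)g_0\nu_\omega$ for a.e. $\omega$. Hence
$$
\|g_0\nu_\omega-\nu_\omega\|\le2-2\rho(g_0).\tag{4.7}
$$
On the other hand, $\pi_k^\omega=\mu^\omega_{(\tau_k(\omega))}$, and $\tau_k\to\infty$ a.e. By (1.3) and (4.6),
$$
\int\|g_0\varepsilon_\omega-\varepsilon_\omega\|\,d\lambda\ge2-28\sum\delta_k>2-2\rho(g_0).\tag{4.8}
$$

Since the measures $\mu^\omega$ are fully supported, (1.2) shows that $\varepsilon$ is $G$-quasi-invariant. Thus $g_0\varepsilon_\omega\ll\varepsilon_\omega$ for a.e. $\omega$. If the walk were stable, then $p_\Gamma$ would be injective on an $\varepsilon_\omega$-conull set, and the norms in (4.7) and (4.8) would be equal for a.e. $\omega$. This is a contradiction. $\square$

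**Remark 4.9.** Non-abelian free groups are ICC, so the stability asserted in [KKR04, Theorem 4.10] fails already on trees if the moment condition is simply dropped. The condition $\bar I<\infty$ is not necessary for the stability of an individual walk, as Theorem 4.1 shows.

We do not settle the following question. By Theorem 3.1 the groups in question do not include the lamplighter group.

**Problem 4.10.** *On which groups is every RWRTP with $\int H(\mu^\omega)\,d\lambda<\infty$ stable?*

## Appendix. Mutual information

For random variables with values in standard Borel spaces, $I(X;Y\,|\,Z)\in[0,\infty]$ is the mean relative entropy of the conditional joint law of $X$ and $Y$ given $Z$ with respect to the product of its marginals. We use the following standard facts [Pi64].

1. $I(X;Y\,|\,Z)$ is symmetric in $X$ and $Y$, and does not increase when either is replaced by a function of itself. It vanishes if and only if $X$ and $Y$ are conditionally independent given $Z$.
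2. The chain rule $I(X;Y,Y'\,|\,Z)=I(X;Y\,|\,Z)+I(X;Y'\,|\,Y,Z)$ holds in $[0,\infty]$.
3. If $X$ is finite-valued, then $I(X;Y\,|\,Z)=H(X\,|\,Z)-H(X\,|\,Y,Z)$.
4. $I(X;Y\,|\,Z)$ is the supremum of $I(u;Y\,|\,Z)$ over the finite-valued functions $u$ of $X$.

## References

[Al24] A. Alpeev, *Secret sharing on the Poisson–Furstenberg boundary I*, arXiv:2406.01580.

[CF25] K. Chawla, J. Frisch, *Non-realizability of the Poisson boundary*, arXiv:2506.14029.

[De76] Y. Derriennic, *Lois « zéro ou deux » pour les processus de Markov. Applications aux marches aléatoires*, Ann. Inst. H. Poincaré Sect. B **12** (1976), 111–129.

[EK23] A. Erschler, V. A. Kaimanovich, *Arboreal structures on groups and the associated boundaries*, Geom. Funct. Anal. **33** (2023), 694–748.

[FHTV19] J. Frisch, Y. Hartman, O. Tamuz, P. Vahidi Ferdowsi, *Choquet–Deny groups and the infinite conjugacy class property*, Ann. of Math. **190** (2019), 307–320.

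[Ja04] W. Jaworski, *Countable amenable identity excluding groups*, Canad. Math. Bull. **47** (2004), 215–228.

[Ka83] V. A. Kaimanovich, *Examples of non-abelian discrete groups with non-trivial exit boundary*, Zap. Nauchn. Sem. LOMI **123** (1983), 167–184.

[Ka92] V. A. Kaimanovich, *Measure-theoretic boundaries of Markov chains, 0–2 laws and entropy*, in: Harmonic Analysis and Discrete Potential Theory, Plenum, 1992, 145–180.

[Ka24] V. A. Kaimanovich, *Liouville property and Poisson boundary of random walks with infinite entropy: what's amiss?*, Funktsional. Anal. i Prilozhen. **58** (2024), no. 2, 72–99.

[KKR04] V. A. Kaimanovich, Y. Kifer, B.-Z. Rubshtein, *Boundaries and harmonic functions for random walks with random transition probabilities*, J. Theoret. Probab. **17** (2004), 605–646. Numbering follows arXiv:math/0403255.

[KV83] V. A. Kaimanovich, A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. **11** (1983), 457–490.

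[LRW94] M. Lin, B.-Z. Rubshtein, R. Wittmann, *Limit theorems for random walks with dynamical random transitions*, Probab. Theory Related Fields **100** (1994), 285–300.

[Pi64] M. S. Pinsker, *Information and Information Stability of Random Variables and Processes*, Holden-Day, 1964.

[Ro81] J. Rosenblatt, *Ergodic and mixing random walks on locally compact groups*, Math. Ann. **257** (1981), 31–42.

[vH12] R. van Handel, *On the exchange of intersection and supremum of $\sigma$-fields in filtering theory*, Israel J. Math. **192** (2012), 763–784.
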